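\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand\de{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}

\title{From the W-construction to the Fulton--MacPherson operad by a flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{secnumdepth}{0}

This note gives a short proof that the Fulton--MacPherson operad $F_n$ is
$O(n)$-equivariantly isomorphic to its Boardman--Vogt construction $WF_n$
\cite{BV}. The theorem is due to Salvatore, who announced it without the group
action in \cite{Sal01} and proved it in \cite{Sal}. Barber \cite{Barber} gave
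explicit formulas for $n=1$. Chen, Malin and Salvatore
\cite[Section 2.2]{CMS} extended the non-equivariant statement to manifold
operads that admit collars. We quote only the statement of that extension, and
our comparisons of proofs refer to \cite{Sal}.

\medskip

Fix $n\geq 1$ and write $F=F_n$. For $k\geq 2$ let $\mathring F(k)$ be the space
of $k$-tuples of distinct points of $\R^n$, up to translation and positive
rescaling. The space $F(k)$ is its compactification from \cite{GJ}, and the operad
composition substitutes an infinitesimal configuration for a point. The group
$O(n)$ acts by operad automorphisms. As in \cite{Sal}, both $F$ and $WF$ are
empty in arity $0$ and consist of the unit in arity $1$, so only arities
$k\geq2$ need attention. We allow any finite set as the set of inputs of an
operation.

A {\em nested tree} is a rooted tree with labelled leaves in which each vertex
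has two or more inputs. The word {\em edge} will always mean an internal edge,
joining two vertices. For a vertex $v$ we write $F(v)$ for the value of $F$ on the
set of inputs of $v$. Composition along a nested tree $T$ with $k$ leaves is a
continuous map
$$\theta_T:\prod_v F(v)\to F(k),$$
which we write as $x\circ_e x'$ when $e$ is the only edge of $T$. We need only the
classical description of $F(k)$, for which see \cite{GJ},
\cite[Sections 2, 3 and 6]{Markl} and \cite{Sinha}.

\begin{Fact}\label{fact}
The space $F(k)$ is a compact smooth manifold with corners, with interior
$\mathring F(k)$, on which $O(n)\times\Sigma_k$ acts smoothly. Each of its points
equals $\theta_T((x_v)_v)$ for a unique nested tree $T$ and unique interior
points $x_v\in\mathring F(v)$.
\end{Fact}

In particular the boundary $\de F(k)$ consists exactly of the composites of two or
more operations of arity at least $2$.

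\medskip

A {\em labelled tree} is a nested tree with a label $x_v\in F(v)$ on each vertex
and a length in $[0,1]$ on each edge. The labelled trees with $k$ leaves form a
compact space, the finite disjoint union of the products
$\prod_v F(v)\times\prod_e[0,1]$. The space $WF(k)$ is its quotient by the
relation that contracts an edge of length $0$ and composes the labels at its two
ends. Composition in $WF$ joins two trees by a new edge of length $1$. The group
$O(n)$ acts on the vertex labels, and $\Sigma_k$ renames the leaves.

\begin{Thm}[Salvatore]\label{main}
For every $n\geq1$ the topological operads $WF_n$ and $F_n$ are
$O(n)$-equivariantly isomorphic.
\end{Thm}

The idea is to read the length of an edge as a time. Choose on each $F(k)$ a flow
that pushes the boundary inwards. Given a labelled tree, let all its labels flow
from time $0$ to time $1$. When the time reaches the length of an edge, contract
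that edge, compose the two labels, and let the composite flow on. At time $1$ a
single label is left, and this is the image of the tree in $F(k)$. The process can
be reversed: flow backwards, and factor a label whenever it meets the boundary.

Two ingredients come from \cite{Sal}: the view of $WF(k)$ as $F(k)$ with an outer
collar, and the device of cutting a tree along all its longest edges, which is used
there to prove bijectivity. In \cite{Sal} the isomorphism is built from commuting
collars of the faces, and is defined on three regions, one of which has nine
subcases involving auxiliary collars of $WF$ in lower arities. By keeping the time
as a parameter we replace this with one recursive formula. The flows need no
compatibility with the individual faces, with the composition, or with each other.
They come from the textbook construction of an inward vector field (see
\cite[Chapter 9]{Lee} for the case without corners), which we include.

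\begin{Lem}\label{flow}
Suppose that a compact Lie group $G$ acts smoothly on a compact manifold with
corners $M$, whose interior is $\mathring M$. There are injective $G$-maps
$\phi_s:M\to M$, for $0\leq s\leq1$, such that $\phi_s(x)$ is continuous in $(s,x)$
and
\begin{itemize}
\item[(a)] $\phi_0=\id$, and $\phi_s(M)\subset\mathring M$ for $s>0$;
\item[(b)] for each $s$, the set $\phi_s(\mathring M)$ and the sets
$\phi_u(\de M)$, $0\leq u\leq s$, are pairwise disjoint and cover $M$.
\end{itemize}
\end{Lem}

\begin{proof}
Call a vector field {\em inward} if its value at each point lies in the interior of
the tangent cone of $M$. In a chart with values in $[0,\infty)^d$, this means that
its $i$-th component is positive wherever the $i$-th coordinate vanishes. The
condition is convex and is preserved by diffeomorphisms. In each chart the constant
field $(1,\dots,1)$ is inward. Gluing these fields by a partition of unity and
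averaging over $G$ gives a smooth invariant inward field $V$.

Extend $V$ past the boundary in a chart. The integral curve through a boundary point
lies in $\mathring M$ for small positive times, and outside $M$ for small negative
times. Hence a trajectory in $M$ can be started forwards from any point, and it can
meet $\de M$ only at its initial time. Since $M$ is compact, a trajectory extends to
any finite endpoint of its interval of definition. So a maximal trajectory either
is defined on $\R$ and stays in $\mathring M$, or is defined on some $[a,\infty)$
and starts on $\de M$.

Let $\phi_s$ be the flow of $V$ for time $s$. It satisfies (a). It is injective,
equivariant and jointly continuous, by uniqueness and continuous dependence for
ordinary differential equations. For (b), follow the trajectory of a point
backwards. Either it is still in $\mathring M$ after time $s$, or it reaches $\de M$
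after a unique time $u\leq s$.
\end{proof}

For each $k\geq2$ fix such maps for $M=F(k)$ and $G=O(n)\times\Sigma_k$, and denote
them all by $\phi_s$. Being $\Sigma_k$-equivariant, they are defined on each $F(v)$
without any choice of an ordering of the inputs.

\medskip

As an example, consider a tree with two labels $x,x'$ and one edge $e$ of length $t$.
The process described above sends it to
$$\phi_{1-t}\big(\phi_t(x)\circ_e\phi_t(x')\big).$$
For $t=0$ this is $\phi_1(x\circ_e x')$, as the relation in $WF$ requires. For $t=1$
it is $\phi_1(x)\circ_e\phi_1(x')$, as the operad composition requires. Here is the
general formula.

\begin{Def}\label{def}
Let $s\in[0,1]$, and let $w$ be a labelled tree with $k$ leaves and all lengths at
most $s$. We define $\alpha_s(w)\in F(k)$ by recursion on the number of edges. If $w$
is a single vertex with label $x$, then
\begin{equation}\label{vertex}
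\alpha_s(w)=\phi_s(x).
\end{equation}
Otherwise let $t$ be the largest length in $w$. Cutting all edges of length $t$ leaves
labelled trees $w_1,\dots,w_r$, the {\em pieces} of $w$, where $r\geq2$. They are the
vertices of a nested tree $S$ whose edges are the ones we cut. We set
\begin{equation}\label{all}
\alpha_s(w)=\phi_{s-t}\big(\theta_S(\alpha_t(w_1),\dots,\alpha_t(w_r))\big).
\end{equation}
\end{Def}

It is enough to cut one longest edge. If $e$ is any edge of the largest length $t$, and
cutting $e$ leaves the trees $w'$ and $w''$, then
\begin{equation}\label{one}
\alpha_s(w)=\phi_{s-t}\big(\alpha_t(w')\circ_e\alpha_t(w'')\big).
\end{equation}
Indeed $\alpha_t(w')$ is the composite of the elements $\alpha_t(w_i)$ with $w_i$
contained in $w'$. This is trivial if $w'$ is one of the pieces, and otherwise it is
\eqref{all} for $w'$ with $s=t$, because $\phi_0=\id$. The same holds for $w''$, so
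\eqref{one} follows from \eqref{all} by associativity.

\begin{Prop}\label{continuous}
The map $\alpha_1$ induces a continuous $O(n)\times\Sigma_k$-equivariant map
$\alpha:WF(k)\to F(k)$.
\end{Prop}

\begin{proof}
We show by induction on the number of edges that $\alpha_s(w)$ is continuous in
$(s,w)$, and that it does not change when an edge of length $0$ is contracted. For a
single vertex this is clear from \eqref{vertex}.

Fix a nested tree with at least one edge. The pairs $(s,w)$ with this underlying tree
are covered by finitely many closed sets, on each of which a given edge $e$ is a
longest one. On that set \eqref{one} is continuous by induction.

Let $f$ be an edge of length $0$. If it is the only edge, and the labels are $x,x'$,
then \eqref{one} gives $\phi_s(x\circ_f x')$, which is the value on the contracted
tree. Otherwise choose a longest edge $e\neq f$. It remains a longest edge after
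contracting $f$, so \eqref{one} reduces the claim to whichever of $w',w''$ contains $f$.

Finally $\alpha$ is equivariant because the maps $\phi_s$ and the compositions are.
\end{proof}

\begin{Prop}\label{operad}
The maps $\alpha$ form a morphism of operads $WF\to F$.
\end{Prop}

\begin{proof}
In a composite $w'\circ_e w''$ the new edge $e$ has length $1$, so it is a longest edge.
Formula \eqref{one} with $s=t=1$ reads
$\alpha(w'\circ_e w'')=\alpha(w')\circ_e\alpha(w'')$.
\end{proof}

\begin{Prop}\label{homeo}
Each $\alpha:WF(k)\to F(k)$ is a homeomorphism.
\end{Prop}

\begin{proof}
The source is compact and the target is Hausdorff, so we only need bijectivity. Call a
labelled tree {\em regular} if all its labels are interior points; edges of length $0$
are allowed. Every point of $WF(k)$ has a regular representative: factor each label by
Fact \ref{fact}, and give the new edges length $0$. It therefore suffices to prove the
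following claim and take $s=1$.

\smallskip
{\em For all $s\in[0,1]$ and $y\in F(k)$ there is exactly one regular tree $w$ with
lengths at most $s$ such that $\alpha_s(w)=y$.}
\smallskip

Let $w$ be regular with lengths at most $s$. By Definition \ref{def}, the point
$\alpha_s(w)$ lies in $\phi_s(\mathring F(k))$ if $w$ is a single vertex, and in
$\phi_{s-t}(\de F(k))$ if the largest length in $w$ is $t$. By Lemma \ref{flow}(a) it
follows, for every $s$ and in every arity, that
\begin{equation}\label{interior}
\alpha_s(w)\text{ is an interior point}\iff w\text{ has no edge of length }s.
\end{equation}

We prove the claim by induction on $k$, for all $s$ at once. By Lemma \ref{flow}(b),
$y$ lies in exactly one of the sets $\phi_s(\mathring F(k))$ and
$\phi_{s-t}(\de F(k))$, $0\leq t\leq s$.

If $y\in\phi_s(\mathring F(k))$, then $w$ must be a single vertex, and the only solution
has label $\phi_s^{-1}(y)$. This covers $k=2$, where the boundary is empty.

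If $y\in\phi_{s-t}(\de F(k))$, then the largest length in $w$ must be $t$. By Fact
\ref{fact} and the injectivity of $\phi_{s-t}$, there is a unique expression
$$y=\phi_{s-t}\big(\theta_S(z_1,\dots,z_r)\big)$$
with all $z_i$ interior. Here $r\geq2$, so each $z_i$ has arity less than $k$. The pieces
of $w$ have no edge of length $t$, so by \eqref{interior} the right hand side of
\eqref{all} is an expression of the same kind. Hence $\alpha_s(w)=y$ if and only if $w$
is obtained by joining along $S$, with edges of length $t$, regular trees $w_i$ that have
all lengths less than $t$ and satisfy $\alpha_t(w_i)=z_i$. By induction there is exactly
one regular tree $w_i$ with lengths at most $t$ and $\alpha_t(w_i)=z_i$. Since $z_i$ is
interior, \eqref{interior} shows that all its lengths are less than $t$. So $w$ exists
and is unique.
\end{proof}

By Propositions \ref{continuous}, \ref{operad} and \ref{homeo}, $\alpha$ is an
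$O(n)$-equivariant isomorphism of topological operads, and Theorem \ref{main} is proved.

\medskip

\begin{Rem}
Smoothness entered only through Lemma \ref{flow}, and the identity
$\phi_s\phi_t=\phi_{s+t}$ was not used after it. Suppose that a compact topological
$G$-manifold $M$ has an equivariant collar $c:[0,2]\times\de M\to M$ with $c(0,z)=z$.
Then the maps
$$\phi_s(c(u,z))=c\big(u+s(1-u/2),z\big),$$
extended by the identity, have all the properties listed in the lemma. So our argument
gives $WP\cong P$ for every reduced operad $P$ of compact topological manifolds that has
equivariant collars and the unique factorization property of Fact \ref{fact}. This is
the setting of \cite[Section 2.2]{CMS}.
\end{Rem}

\end{document}
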